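\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Gap pairs and cyclotomic numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A numerical semigroup $S$ is cyclotomic if its Hilbert series has the form $\prod_{i=1}^r(1-t^{d_i})/\prod_{j=0}^r(1-t^{w_j})$. Ciolan, Garc\'ia-S\'anchez and Moree conjectured that $S$ is then a complete intersection. We prove this, in every embedding dimension, under either of two hypotheses. The first is that some weighted forms of degrees $d_i$ generate an ideal of height at least $r-1$. The second is that the $d_i$ can be assigned to distinct $w_j$ with $d_i-w_j\in S$. Both results rest on a characterization of the semigroup polynomials among all products of cyclotomic polynomials, by the non-representability of a single integer. The conjecture is not settled in full, but we give structural conditions which any counterexample must satisfy.
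\end{abstract}
\maketitle

Let $S\subset\N$ be a numerical semigroup, with Frobenius number $F$ (the largest integer not in $S$) and Hilbert series $H_S=\sum_{s\in S}t^s$. Then $P_S=(1-t)H_S$ is a polynomial of degree $F+1$. One calls $S$ a \emph{complete intersection} if the monomial curve $\operatorname{Spec}\C[S]$ is one. In that case
$$(*)\qquad H_S=\frac{\prod_{d\in D}(1-t^d)}{\prod_{w\in W}(1-t^w)},$$
where $W$ lists the minimal generators and $D$ the degrees of the defining equations.

More generally, $S$ is \emph{cyclotomic} if $P_S$ is a product of cyclotomic polynomials. Equivalently, $(*)$ holds for some finite lists $D,W$ of positive integers. If the lists have no value in common, they are unique, and we call their entries the \emph{degrees} and the \emph{weights} of $S$.

Ciolan, Garc\'ia-S\'anchez and Moree \cite{cgm} conjectured that every cyclotomic numerical semigroup is a complete intersection (see also \cite{ms}). This is known when
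\begin{enumerate}
\item $F\le 70$, or $S$ has at most three minimal generators \cite{cgm};
\item $S$ has four minimal generators \cite{xing}, \cite{four};
\item $P_S$ has at most two irreducible factors \cite{bhm};
\item the Betti elements of $S$, and also the non-generators occurring in $(*)$, form forests for the order defined by $S$ \cite{cghm}.
\end{enumerate}
The difficulty is that $(*)$ records only an Euler characteristic. A relation may cancel against a syzygy of the same degree. So the degrees need not a priori be the degrees of the minimal relations, and a weight need not be a minimal generator. For general graded rings, the Hilbert series does not detect complete intersections \cite{st}.

Our approach avoids the minimal resolution of $\C[S]$. It begins by compressing the cyclotomic property into one condition. Write $\langle A\rangle$ for the submonoid of $\N$ generated by $A$. In $(1.3)$ we prove:

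\begin{theoremi}
Let $P$ be a product of cyclotomic polynomials $\Phi_m$ with $m>1$. Write $P/(1-t)$ in the form $(*)$, where $D$ and $W$ have no common value. Then $P=P_S$ for a numerical semigroup $S$ if and only if
$$\deg P-1\notin\langle D\cup W\rangle .$$
In that case $S=\langle W\rangle$.
\end{theoremi}

Since $\deg P-1=\sum d-\sum w$, this says in particular that no monomial of degree $\sum d$, in variables of weights $W$, contains every variable. That is a strong combinatorial constraint.

Write $a\preceq b$ if $b-a\in S$. A \emph{matching} assigns to each degree $d$ a weight $w\preceq d$, with different entries of $D$ receiving different entries of $W$. In $(2.6)$ we have

\begin{theoremi}
A cyclotomic numerical semigroup is a complete intersection if and only if its degrees admit a matching.
\end{theoremi}

It is not assumed that $w$ divides $d$, nor that the relations of $S$ in these degrees are independent.

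\begin{example*}
For $S=\langle 10,14,15,21\rangle$, the weights are the four generators and the degrees are $30,35,42$. No weight divides $35$, but
$$30\mapsto 15,\qquad 35\mapsto 14,\qquad 42\mapsto 21$$
is a matching.
\end{example*}

The main result does not presuppose a matching. Take one variable $x_w$ of weight $w$ for each entry of $W$, and one weighted homogeneous polynomial $f_d$ of degree $d$ for each entry of $D$; we allow $f_d=0$. As $|W|=|D|+1$, the expected dimension of the zero set is one. The conjecture holds even when this is exceeded by one. In $(4.2)$ we prove:

\begin{theoremi}
Suppose $H_S$ has an expression $(*)$, in which common values are allowed. If the polynomials $f_d$ can be chosen so that their common zero set in $\C^W$ has dimension at most two, then $S$ is a complete intersection.
\end{theoremi}

The $f_d$ need not vanish on the monomial curve, and need not form a regular sequence. The hypothesis can be tested on the two lists, and $(4.1)$ and $(4.3)$ give:

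\begin{corollary*}
Suppose that for every sublist $C\subset W$, at least $|C|-2$ entries of $D$ lie in $\langle C\rangle$. Then $S$ is a complete intersection.
\end{corollary*}

\begin{corollary*}
$S$ is a complete intersection whenever
$$H_S=\frac{1-t^{d}}{(1-t^{a})(1-t^{b})}\ \prod_{i=1}^n\bigl(1+t^{c_i}+\cdots+t^{(k_i-1)c_i}\bigr)$$
for some positive integers $a,b,d,c_i,k_i$.
\end{corollary*}

Here is the plan of the proofs. Call a pair of sublists $(D';W')$ a gap pair if $\sum D'-\sum W'\notin S$. A matching lets one shrink the full pair to a minimal gap pair. Its degrees then label the edges of a tree on its weights. The gap condition forces the corresponding binomials to form a regular sequence, and a count of the poles of $H_S$ shows that they define $\C[S]$.

If there is no matching, a second minimality argument splits off a factor $Q$ of $(*)$ which vanishes at $t=1$. Were $Q$ a polynomial, all its coefficients would be $0$ or $1$, which is absurd. So $Q$ has a pole, and this pole forces the zero set of any system $(f_d)$ to have dimension at least three.

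We do not prove the whole conjecture. What remains is to exclude the splitting described in Theorem 3.3, and Example 5.3 shows why the gap condition by itself does not do so.

Section 1 contains the proof of Theorem 1. The tree argument occupies Section 2. Section 3 describes a hypothetical counterexample, and Section 4 deduces Theorem 3 from that description. Three examples make up Section 5.

\section{Degrees and weights}

A \emph{pair} $(D;W)$ consists of two finite lists of positive integers. Values may repeat, and repeated values count as different entries. Put
$$H(D;W)=\frac{\prod_{d\in D}(1-t^d)}{\prod_{w\in W}(1-t^w)},\qquad \delta(D;W)=\sum_{d\in D}d-\sum_{w\in W}w.$$
As a rational function, $H(D;W)$ has degree $\delta(D;W)$, and its order of vanishing at $t=1$ is $|D|-|W|$. It satisfies
$$H(D;W)(1/t)=(-1)^{|D|+|W|}\,t^{-\delta(D;W)}\,H(D;W)(t).$$
As a power series, it is supported on $\langle D\cup W\rangle$.

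\begin{lemma}
Let $M\subset\N$ be a submonoid not containing $D\cup W$, and let $n$ be the least value of $D\cup W$ outside $M$. Then the coefficient of $t^n$ in $H(D;W)$ is the multiplicity of $n$ in $W$ minus its multiplicity in $D$.
\end{lemma}
\begin{proof}
Expand the product. A term of exponent $n$ must involve an entry outside $M$. Such an entry is at least $n$, so the term consists of a single entry equal to $n$.
\end{proof}

\begin{proposition}
Let $(D;W)$ be a pair with $|W|=|D|+1$, and let $g$ be a common divisor of its entries. Suppose that $(1-t^g)H(D;W)$ is a polynomial. Let $M\subset\N$ be a submonoid which contains $D$ and $W$ but not $\delta=\delta(D;W)$. Then
$$H(D;W)=\sum_{s\in M\cap g\Z}t^s\qquad\text{and}\qquad M\cap g\Z=\langle W\rangle .$$
\end{proposition}
\begin{proof}
Replacing $M$ by $M\cap g\Z$ and dividing by $g$, we may assume $g=1$. The polynomial $P=(1-t)H(D;W)=\sum p_it^i$ has degree $\delta+1$, and $p_i=p_{\delta+1-i}$. Let $h_s$ be the coefficient of $t^s$ in $H(D;W)$, with $h_s=0$ for $s<0$. For every $s\in\Z$,
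$$h_s+h_{\delta-s}=\sum_{i\le s}p_i+\sum_{i\ge s+1}p_i=P(1).$$
We know that $h_s=0$ for $s\notin M$. If $s\in M$, then $\delta-s\notin M$, so $h_s=P(1)$. Taking $s=0$ gives $P(1)=1$, and the first assertion follows.

If some entry of $D$ were outside $\langle W\rangle$, Lemma 1.1 would produce a negative coefficient. So $D\subset\langle W\rangle$. Hence $M$, which is the support of $H(D;W)$, is contained in $\langle W\rangle$.
\end{proof}

\begin{theorem}
Let $P$ be a product of polynomials $\Phi_m$ with $m>1$, and write $P/(1-t)=H(D;W)$, where $D$ and $W$ have no common value. Then $P$ is the polynomial of a numerical semigroup $S$ if and only if $\delta(D;W)\notin\langle D\cup W\rangle$. In that case $D\subset S=\langle W\rangle$ and $F=\delta(D;W)$.
\end{theorem}
\begin{proof}
Since $P(1)\ne0$, we have $|W|=|D|+1$. Also $\delta(D;W)=\deg P-1$.

Suppose $\delta(D;W)\notin M=\langle D\cup W\rangle$. Proposition 1.2 with $g=1$ shows that $P/(1-t)$ is the Hilbert series of $M=\langle W\rangle$. Its coefficients are eventually equal to $P(1)\ne0$, so $M$ has finite complement.

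Conversely, let $P=P_S$. If some entry lay outside $S$, Lemma 1.1 would give $H_S$ a non-zero coefficient at a gap. Thus $\langle D\cup W\rangle\subset S$, whereas $\delta(D;W)=F\notin S$.
\end{proof}

For the rest of the paper, apart from the examples, $S$ is a cyclotomic numerical semigroup. Unless stated otherwise, $(D;W)$ is its pair of degrees and weights.

\begin{lemma}
For every $m>1$, at least as many degrees as weights are divisible by $m$.
\end{lemma}
\begin{proof}
The difference of the two numbers is the order of vanishing of $H_S=P_S/(1-t)$ at a primitive $m$th root of unity.
\end{proof}

\begin{remark}
Pairs with the property in Lemma 1.4 are the \emph{regular pairs} of Pizzato, Sano and Tasin. Their Conjecture 4.8 in \cite{pst} predicts that $\delta(D;W)$ bounds the Frobenius number of $\langle W\rangle$ from above. By Proposition 1.2, a regular pair with $|W|=|D|+1$ and $D\subset\langle W\rangle$ attains this bound exactly when $H(D;W)$ is the Hilbert series of $\langle W\rangle$.
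\end{remark}

\section{Admissible pairs}

A \emph{subpair} $(D';W')$ consists of sublists $D'\subset D$ and $W'\subset W$. It is a \emph{gap pair} if $\delta(D';W')\notin S$. A \emph{matching} of a subpair is an injection of entries $\sigma:D'\to W'$ with $\sigma(d)\preceq d$ for all $d$.

Deleting a couple $w\preceq d$ from a gap pair leaves a gap pair, since it lowers $\delta$ by an element of $S$.

\begin{definition}
A subpair $(D';W')$ is \emph{admissible} if
\begin{enumerate}
\item $|W'|=|D'|+1$;
\item it is a gap pair;
\item it has a matching;
\item every entry of $D$ lying in $\langle W'\rangle$ belongs to $D'$.
\end{enumerate}
\end{definition}

\begin{proposition}
If $S$ has an admissible subpair, then $S$ is a complete intersection.
\end{proposition}

The proof uses two lemmas. Fix an admissible subpair $(D';W')$ with $|W'|$ as small as possible, and put $T=\langle W'\rangle\subset S$.

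\begin{lemma}
One can number the entries as $D'=(d_1,\dots,d_r)$ and $W'=(w_0,\dots,w_r)$, and find indices $p(i)<i$, so that
$$d_i-w_i\in T\quad\text{and}\quad d_i-w_{p(i)}\in T,\qquad i=1,\dots,r.$$
\end{lemma}
\begin{proof}
Call a couple $(d,w)$ \emph{internal} if $d-w\in T$. Choose a matching $\sigma$ with the largest number of internal couples, and let $w_0$ be the weight it omits.

Suppose $w_0,\dots,w_{i-1}$ and $d_1,\dots,d_{i-1}$ have been chosen. If some further entry of $D$ lies in $\langle w_0,\dots,w_{i-1}\rangle$, call it $d_i$. It belongs to $D'$ by condition (4), and we set $w_i=\sigma(d_i)$. This is a new entry of $W'$, because $\sigma$ is injective and omits $w_0$.

The process stops at a subpair $(d_1,\dots,d_r;w_0,\dots,w_r)$ satisfying (1), (3) and (4). That subpair is obtained from $(D';W')$ by deleting couples of $\sigma$, so it also satisfies (2). By minimality, it is all of $(D';W')$.

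Since $d_i$ is a non-zero element of $\langle w_0,\dots,w_{i-1}\rangle$, there is an index $p(i)<i$ with $d_i-w_{p(i)}\in T$.

Finally, suppose $(d_i,w_i)$ is not internal. Follow the sequence $i,p(i),p(p(i)),\dots$ down to $0$. For each non-zero index $j$ in it, reassign $d_j$ to $w_{p(j)}$. The result is a matching which omits $w_i$, and all its new couples are internal. It has more internal couples than $\sigma$, a contradiction.
\end{proof}

Call $u\in\N^{r+1}$ a \emph{factorization} of $\sum_{j=0}^r u_jw_j$. By the Lemma, each $d_i$ has factorizations $u^{(i)}$ and $v^{(i)}$ with
$$i\in\supp u^{(i)},\qquad p(i)\in\supp v^{(i)}.$$
We fix these.

\begin{lemma}
For every choice of $a_i\in\supp u^{(i)}$ and $b_i\in\supp v^{(i)}$, the $r$ edges $\{a_i,b_i\}$ form a tree on the vertices $0,\dots,r$.
\end{lemma}
\begin{proof}
This holds for $a_i=i$, $b_i=p(i)$. Any other choice is reached by changing one endpoint at a time. So assume the present choice gives a tree, and replace $a_i$ by another $a\in\supp u^{(i)}$; the case of $b_i$ is symmetric. Removing the $i$th edge leaves two components. It suffices to show that $a$ is in the component of $a_i$.

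Suppose not, and root the tree at $a$. Attach to each edge its endpoint farther from the root. Every vertex other than $a$ is attached to exactly one edge, and $a_i$ is attached to the $i$th edge. For the $j$th edge, take $u^{(j)}$ or $v^{(j)}$ according as $a_j$ or $b_j$ is attached to it.

The sum of these $r$ vectors is a factorization of $\sum d_j$. Its support contains every vertex other than $a$. It contains $a$ as well, since $u^{(i)}$ is a summand. Subtracting $(1,\dots,1)$ gives $\delta(D';W')\in T\subset S$, contrary to condition (2).
\end{proof}

\begin{proof}[Proof of Proposition 2.2]
Give $x_j$ the weight $w_j$, and put
$$f_i=x^{u^{(i)}}-x^{v^{(i)}},\qquad B=\C[x_0,\dots,x_r]/(f_1,\dots,f_r).$$
Let $z$ be a common zero of the $f_i$, and let $C=\{j:z_j\neq0\}$. The two monomials of $f_i$ take the same value at $z$. So either both of their supports lie in $C$, or both meet its complement. We may therefore choose $a_i$ and $b_i$ on the same side, for every $i$. The resulting graph is connected by Lemma 2.4, so $C$ is empty or everything.

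Thus for each $j$, the only common zero of $f_1,\dots,f_r,x_j$ is the origin, and these polynomials form a regular sequence. It follows that $B$ has Hilbert series $H(D';W')$, and that $(1-t^{w_j})H(D';W')$ is a polynomial for each $j$.

Let $g=\gcd(w_0,\dots,w_r)$. The greatest common divisor of the polynomials $1-t^{w_j}$ is $1-t^g$, so $(1-t^g)H(D';W')$ is a polynomial. Also $g$ divides each $d_i$, since $d_i\in T$. Proposition 1.2, with $M=S$, now gives
$$S\cap g\Z=T,\qquad H(D';W')=\sum_{s\in T}t^s.$$
Every degree divisible by $g$ therefore lies in $T$, and so belongs to $D'$ by condition (4). Hence exactly $r$ degrees are divisible by $g$, while at least $r+1$ weights are. Lemma 1.4 forces $g=1$.

So $S=T$. The graded surjection $B\to\C[S]$ sending $x_j$ to $t^{w_j}$ is a map between rings with the same Hilbert series. It is therefore an isomorphism.
\end{proof}

\begin{remark}
Lemma 2.4 implies that the matrix with rows $u^{(i)}-v^{(i)}$ is mixed and dominating. Such matrices were linked to complete intersections by Fischer and Shapiro \cite{fs}. Related tree structures occur for minimally unsatisfiable formulas having one more clause than variables \cite{al}, \cite{ku}. In that analogy the degrees are the variables, their factorizations are the possible values, and the weights are the clauses.
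\end{remark}

\begin{theorem}
For a cyclotomic numerical semigroup $S$, the following conditions are equivalent:
\begin{enumerate}
\item $S$ is a complete intersection.
\item $(D;W)$ has a matching.
\item For every sublist $D'\subset D$, at least $|D'|$ weights $w$ satisfy $w\preceq d$ for some $d\in D'$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (2) and (3) is Hall's marriage theorem. If (2) holds, then $(D;W)$ is admissible by Theorem 1.3, and Proposition 2.2 gives (1).

If (1) holds, then $W$ is the list of minimal generators. The list $D$ consists of the degrees of $|W|-1$ binomials which generate the ideal of the curve. Their exponent differences span the lattice of relations, so the matrix they form has a non-zero maximal minor. A non-zero term in the expansion of that minor is a matching.
\end{proof}

\section{Critical sets of weights}

We now drop the assumption that a matching exists. For a sublist $J\subset W$, put
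$$D(J)=\{d\in D:\ w\preceq d\text{ for some }w\in J\},\qquad \delta_J=\delta(D(J);J).$$
Since $D\subset\langle W\rangle$, we have $D(W)=D$. Thus $\delta_W=F\notin S$, while $\delta_\emptyset=0\in S$.

\begin{definition}
A sublist $J\subset W$ is \emph{critical} if it is minimal, under inclusion, with $\delta_J\notin S$.
\end{definition}

Critical sublists exist and are non-empty. The first part of the next lemma adapts the proof of Tarsi's lemma in \cite{al}.

\begin{lemma}
Let $J$ be critical.
\begin{enumerate}
\item $(D(J);J)$ has a matching, and $|J|>|D(J)|$.
\item $\delta_J+w\in S$ for every $w\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose there is no matching. By Hall's theorem, some sublist $D_1\subset D(J)$ lies above fewer than $|D_1|$ entries of $J$. Take $D_1$ minimal, and let $J_1\subset J$ be the list of those entries. It is non-empty, by the definition of $D(J)$.

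By minimality, $D_1$ with one entry removed can be matched into $J_1$. This matching is onto, as $|J_1|<|D_1|$. Hence $\delta(D_1;J_1)\in S$.

No entry of $D_1$ belongs to $D(J\setminus J_1)$. Therefore $\delta_J$ is the sum of $\delta_{J\setminus J_1}$, of $\delta(D_1;J_1)$, and of the remaining entries of $D(J)$. The first of these is in $S$ because $J$ is critical. So $\delta_J\in S$, a contradiction.

Thus a matching exists. It cannot be onto, for then again $\delta_J\in S$. This proves (1).

For (2), note that $\delta_J+w$ is the sum of $\delta_{J\setminus w}\in S$ and of the entries of $D(J)\setminus D(J\setminus w)$.
\end{proof}

\begin{theorem}
Suppose $S$ is cyclotomic but not a complete intersection, and let $J$ be critical. Write $H_S=GQ$, where
$$G=H(D(J);J),\qquad Q=H(D\setminus D(J);\,W\setminus J).$$
Then
\begin{enumerate}
\item $|J|\ge|D(J)|+2$;
\item $Q$ vanishes at $t=1$;
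\item $Q$ is not a polynomial.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $k=|J|-|D(J)|$, which is positive by Lemma 3.2. Any degree lying in $\langle J\rangle$ belongs to $D(J)$. So if $k=1$, the subpair $(D(J);J)$ is admissible, contrary to Proposition 2.2. This proves (1). The order of vanishing of $Q$ at $t=1$ is $k-1$, which gives (2).

Let $I=\bigcup_{w\in J}(w+S)$, so that $I+S\subset I$. Every entry of $(D(J);J)$ lies in $I$, so the series $G-1$ is supported on $I$. The series $Q$ is supported on $S$. Consequently
$$H_S-Q=(G-1)Q$$
is supported on $I$. In other words, $Q$ has coefficient $1$ at every element of $S\setminus I$.

Let $\theta=F-\delta_J$ be the degree of $Q$. For $w\in J$ we have
$$(\theta-w)+(\delta_J+w)=F\notin S.$$
By Lemma 3.2(2), this gives $\theta-w\notin S$. Thus $\theta\notin I$.

Now suppose $Q$ is a polynomial, and let $t^s$ occur in it. Since $t^\theta Q(1/t)=\pm Q(t)$, the monomial $t^{\theta-s}$ occurs too. So both $s$ and $\theta-s$ lie in $S$. If $s$ were in $I$, then $\theta$ would be as well. Hence $s\in S\setminus I$, and the coefficient of $t^s$ is $1$.

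All non-zero coefficients of $Q$ are therefore equal to $1$. Then $Q(1)>0$, contradicting (2).
\end{proof}

\section{Systems of dimension at most two}

A \emph{system} for a pair $(D;W)$ is a family $(f_d)_{d\in D}$ in $\C[x_w:w\in W]$. Here $x_w$ has weight $w$, and $f_d$ is zero or weighted homogeneous of degree $d$.

The next lemma is the usual analysis of such systems on coordinate strata; compare \cite{pst} and \cite{gly}.

\begin{lemma}
For an arbitrary pair $(D;W)$, the following conditions are equivalent:
\begin{enumerate}
\item Some system has a zero set of dimension at most two.
\item For every sublist $C\subset W$, at least $|C|-2$ entries of $D$ lie in $\langle C\rangle$.
\end{enumerate}
They persist when one copy of a common value is removed from both lists.
\end{lemma}
\begin{proof}
If $d\notin\langle C\rangle$, then $f_d$ vanishes on the coordinate subspace $\C^C$. The zero set within $\C^C$ contains the origin and is cut out by the other $f_d$. So (1) implies (2).

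Assume (2), and choose the $f_d$ one after another. On each torus $(\C^*)^C$, consider the zero set of the polynomials already chosen. If $d\in\langle C\rangle$, some monomial of degree $d$ is nowhere zero on this torus. So a general $f_d$ vanishes identically on no component of that set. There are finitely many tori and components, so one choice of $f_d$ serves for all of them. At the end, the zero set meets each torus in dimension at most two. This is (1).

Finally, assume (2) and remove one copy of $n$ from each list. Let $C$ be a sublist of the remaining weights. If $n\notin\langle C\rangle$, the count for $C$ is unchanged. If $n\in\langle C\rangle$, apply (2) to $C$ together with the removed weight. This gives at least $|C|-1$ entries of $D$ in $\langle C\rangle$, of which only one is removed.
\end{proof}

\begin{theorem}
Suppose $H_S=H(D;W)$ for a pair, possibly with common values, which satisfies the conditions of Lemma 4.1. Then $S$ is a complete intersection.
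\end{theorem}
\begin{proof}
By Lemma 4.1 we may remove the common values. Then $D$ and $W$ are the degrees and weights of $S$. Let $(f_d)$ be a system whose zero set $X$ has dimension at most two.

Suppose $S$ is not a complete intersection, and take $J$ and $Q$ as in Theorem 3.3. If a monomial of degree $d$ contains $x_w$, then $w\preceq d$. So the polynomials $f_d$ with $d\notin D(J)$ involve no variable from $J$. Let $Z\subset\C^{W\setminus J}$ be their zero set.

The alternating sum of the Hilbert series of their Koszul homology modules, over $\C[x_w:w\notin J]$, is $Q$. These modules are finitely generated and supported on $Z$. If $Z$ were the origin, they would be finite-dimensional and $Q$ would be a polynomial. By Theorem 3.3(3), therefore, $\dim Z\ge1$.

Now $X$ is cut out of $Z\times\C^J$ by the $|D(J)|$ remaining polynomials. These vanish at the origin, which lies on every component of the weighted cone $Z\times\C^J$. By Krull's height theorem and Theorem 3.3(1),
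$$\dim X\ \ge\ \dim Z+|J|-|D(J)|\ \ge\ 3.$$
This is a contradiction.
\end{proof}

\begin{proposition}
Suppose that
$$H_S=\frac{1-t^{d}}{(1-t^{a})(1-t^{b})}\ \prod_{i=1}^n\frac{1-t^{k_ic_i}}{1-t^{c_i}}$$
for positive integers $a,b,d,c_i,k_i$. Then $S$ is a complete intersection.
\end{proposition}
\begin{proof}
Take variables $x,y,z_1,\dots,z_n$ of weights $a,b,c_1,\dots,c_n$. Use the zero polynomial in degree $d$, and $z_i^{k_i}$ in degree $k_ic_i$. The zero set is the $(x,y)$-plane, so Theorem 4.2 applies.
\end{proof}

By Theorems 3.3 and 4.2, a counterexample to the conjecture must have both of the following:
\begin{enumerate}
\item a list $J$ of weights lying below at most $|J|-2$ degrees in all;
\item a list $C$ of weights whose monoid contains at most $|C|-3$ degrees.
\end{enumerate}

\section{Examples}

\begin{example}
For $(D;W)=(14,30;\,6,7,10)$, one has
$$(1-t)H(D;W)=\Phi_{14}\Phi_{15}\Phi_{30},\qquad \delta=21=3\cdot7.$$
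By Theorem 1.3, this product is not a semigroup polynomial.

For $(30,35,42;\,10,14,15,21)$, the function $(1-t)H(D;W)$ is again a polynomial, and $\delta=47$. The entries generate $5\langle2,3\rangle+7\langle2,3\rangle$. The only solutions of $5a+7b=47$ in $\N^2$ are $(8,1)$ and $(1,6)$, so $47$ is a gap. Hence this pair comes from a semigroup.

With the matching of the introduction, the process in Lemma 2.3 reads
$$w_0=10,\quad d_1=30,\quad w_1=15,\quad d_2=35,\quad w_2=14,\quad d_3=42,\quad w_3=21.$$
It produces the defining equations $x_1^2=x_0^3$, $\ x_2x_3=x_0^2x_1$, $\ x_3^2=x_2^3$.
\end{example}

\begin{example}
The Artinian analogues of Theorems 2 and 3 are false. Let $M=\langle3,4,5\rangle$, and let
$$Y=\{s\in M:15-s\in M\}=\{0,3,4,\dots,12,15\}.$$
Let $A$ be the quotient of $\C[M]$ by the monomials with exponent outside $Y$. It is a Gorenstein algebra, with Hilbert series
$$(1+t^3+t^6)(1+t^4)(1+t^5)=H(9,8,10;\,3,4,5).$$
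Each degree is a multiple of its own weight. Nevertheless $A$ needs five relations on its three generators, in degrees $8,9,10,13,14$.
\end{example}

\begin{example}
Consider the pair $(140;\,20,28,35)$, which has two more weights than degrees. Let
$$M=\langle20,28,35,77,85,92\rangle .$$
Here $\delta=57$, which is not in $M$. Omitting one weight raises $\delta$ to $77$, $85$ or $92$, all of which lie in $M$. So this pair has, relative to $M$, the minimality property of a critical set. The gap condition and minimality therefore do not force $|J|=|D(J)|+1$.

Theorem 3.3 shows that a critical set of this kind cannot occur in a cyclotomic counterexample if the complementary factor $Q$ is a polynomial. We have not been able to rule it out when $Q$ has poles that are cancelled by zeros of $G$.
\end{example}

\end{document}
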